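# Points on Computable Curves: A Short Proof

Claude

*Autonomous unpublished manuscript*

The computable analyst's traveling salesman theorem of Gu, Lutz, and Mayordomo identifies the bounded sets that a computable curve of finite length can visit. They are the sets permitted by a computable "Jones constriction", which is a system of rational cylinders, one for each dyadic cube, with a finite square beta sum. The original proof constructs the curve by an effective form of Jones's farthest insertion method, and bounds its length by maintaining a savings account at every vertex.

We give a short proof of the full theorem in every dimension. The curve comes from a recursion with three rules that cuts boxes along coordinate hyperplanes. Its vertices are rational and are never moved, and one explicit potential bounds its length. The construction and its analysis use no earlier traveling salesman theorem. The converse direction is deduced, as in the original proof, from the necessary condition of Jones and Okikiolu.

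# 1 Introduction

How does one plan a finite route through points that one cannot locate? Gu, Lutz, and Mayordomo [7] met this problem when they characterized the points of $\mathbb{R}^n$, $n\ge 2$, that lie on computable curves of finite length. The purpose of this paper is to show that repeated cutting of boxes solves it.

We begin with the classical theorem. Let $\mathcal Q$ be the family of *dyadic cubes* $Q=2^{-m}(z+[0,1)^n)$, where $m\in\mathbb Z$ and $z\in\mathbb Z^n$. Write $\ell(Q)=2^{-m}$, and let $\lambda Q$ be the concentric cube of side $\lambda\ell(Q)$. A *cylinder* of radius $r$ consists of the points at distance at most $r$ from a line, its *axis*. For a bounded set $K$, let $r_K(Q)$ be the least nonnegative radius of a cylinder containing $K\cap 3Q$, and put
$$\beta^2(K)=\sum_{Q\in\mathcal Q}\frac{r_K(Q)^2}{\ell(Q)}.$$

**Theorem 1.1** (Jones [8], Okikiolu [9]). *A bounded set $K\subseteq\mathbb R^n$ lies on a rectifiable curve if and only if $\beta^2(K)<\infty$.*

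In the computable version, the optimal cylinders are replaced by cylinders that an algorithm supplies. The following notions are from [7].

**Definition.** A *cylinder assignment* $\gamma$ gives each $Q\in\mathcal Q$ a cylinder $\gamma(Q)$, specified by two rational points on its axis and a rational radius $\rho(Q)$. A negative radius gives the empty cylinder.

1. The set *permitted by* $\gamma$ is
$$\kappa(\gamma)=\{x\in\mathbb R^n \mid x\in\gamma(Q)\text{ for every }Q\in\mathcal Q\text{ with }x\in(3Q)^o\},$$
where $(3Q)^o$ denotes the interior of $3Q$.
2. The assignment is *persistent* if, whenever $Q'\subseteq Q$ and $\gamma(Q)$ misses $(3Q')^o$, the cylinder $\gamma(Q')$ also misses $(3Q')^o$.
3. It is a *Jones constriction* if it is persistent and
$$\beta^2(\gamma)=\sum_{Q\in\mathcal Q}\frac{\rho(Q)^2}{\ell(Q)}<\infty.$$

Here is the result that we reprove.

**Theorem 1.2** (Gu, Lutz, and Mayordomo [7]). *A bounded set $K\subseteq\mathbb R^n$ lies on a rectifiable computable curve if and only if $K\subseteq\kappa(\gamma)$ for some computable Jones constriction $\gamma$.*

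**Corollary 1.3** ([7]). *The union of all rectifiable computable curves in $\mathbb R^n$ equals the union of the sets $\kappa(\gamma)$ over all computable Jones constrictions $\gamma$.*

The substance of Theorem 1.2 is its "if" direction. The proof in [7], the only earlier one that we know, follows Jones. It builds nested nets whose points are themselves given by algorithms, separates narrow cubes from fat ones, and patches a tour by three insertion procedures. Its length analysis tracks a savings account and a neighbor set at each vertex. Badger, Naples, and Vellis [2] have also given a parametrized form of Jones's net construction.

Our construction is closest to the proof of the classical theorem by Bishop and Peres [4, Section 10.5]; see also [3] and the recent account in [1]. They cut a convex hull perpendicularly to a diameter. The cut passes through a point of the set near the middle if there is one, and through a gap otherwise. We take this dichotomy from them, and the Pythagorean estimate from Jones. Their construction has exact access to the set, and it produces a sequence of connected sets. For Theorem 1.2 one must produce parametrizations from approximate data. Three changes accomplish this.

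* **All cuts are parallel to coordinate hyperplanes.** The pieces then shrink for an elementary reason, and a volume count shows that each dyadic cube is charged only boundedly often. Such counts are familiar from the fair split trees of Callahan and Kosaraju [5].
* **A piece passes its endpoints to its children.** This yields the parametrization directly. Endpoints are replaced only at a gap, or when the direction of cutting has become unsuitable. (Stopping at a change of direction recalls the corona constructions of David and Semmes [6].) Both events are paid for by one potential: twice the distance between the endpoints, minus the width of the piece.
* **A vertex is checked against $\gamma$ only to a finite precision.** It may later prove to be forbidden, but it is never corrected. The total cost of these errors is bounded by a geometric series.

Theorem 1.1 plays no part in our proof of the "if" direction. Its "only if" half is used once, for the "only if" direction of Theorem 1.2, just as in [7].

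# 2 Curves and Computability

Throughout, $n\ge2$ is fixed, $|x|$ is the Euclidean norm, and the constants in $O(\cdot)$ depend only on $n$. A *box* is a product of $n$ nondegenerate closed intervals with rational endpoints.

By a *curve* we mean a continuous map $f:[0,1]\to\mathbb R^n$, not necessarily one-to-one. Its *length* is the supremum of the sums $\sum_k|f(t_{k+1})-f(t_k)|$ over all dissections of $[0,1]$, and it is *rectifiable* if its length is finite. It is *computable* if an algorithm can approximate $f(t)$ to any requested precision from approximations of $t$. We use two standard facts (see [10] for background).

First, the range of a computable curve can be approximated effectively, in Hausdorff distance, by finite sets of rational points.

Second, suppose that $f_0,f_1,\dots$ is a computable sequence of piecewise linear curves with rational breakpoints and vertices, and that $\|f_{g+1}-f_g\|_\infty\le C\theta^g$ for constants $C$ and $\theta<1$. Then $f=\lim f_g$ is a computable curve. Passing to the limit in each dissection sum gives $\operatorname{length}(f)\le\sup_g\operatorname{length}(f_g)$.

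Both directions of our proof compare a set with a segment that spans it.

**Definition.** A *chord* of a compact set $X\subseteq\mathbb R^n$ is a triple $(a,b,i)$ such that $a,b\in X$, $a_i<b_i$, and $a_i\le x_i\le b_i$ for all $x\in X$. We write
$$d=\operatorname{diam}X,\qquad u=b-a,\qquad w=b_i-a_i,$$
and call $w$ the *width* of the chord. Each $x\in X$ can be written as
$$x=a+t(x)u+v(x),\qquad\text{where } t(x)=\frac{x_i-a_i}{w}\in[0,1]\ \text{ and }\ v(x)_i=0.$$
The *deviation* of $X$ from the chord is $h=\max_{x\in X}|v(x)|$.

The segment $[a,b]$ lies in the convex hull of $X$, and $X$ lies within distance $h$ of it. Hence
$$w\le|u|\le d\le|u|+2h\qquad\text{and}\qquad h\le d. \tag{2.1}$$
Every compact set with at least two points has a *widest* chord, that is, one of maximum width. Such a chord has $w\ge d/\sqrt n\ge d/n$.

**Lemma 2.1.** *If $X$ lies in a cylinder of radius $r$, then $h\le 6rd/w$ for every chord of $X$.*

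*Proof.* Let $e$ be a unit vector along the axis, and let $v=v(x)$ for some $x\in X$. Write $u=\mu e+u^\perp$ and $v=\alpha e+v^\perp$, with $u^\perp$ and $v^\perp$ orthogonal to $e$. Both $u$ and $v$ are differences of points in the convex hull of $X$, so $|\mu|,|\alpha|\le d$ and $|u^\perp|,|v^\perp|\le2r$. The vector
$$\alpha u-\mu v=\alpha u^\perp-\mu v^\perp$$
has $i$th coordinate $\alpha w$ and norm at most $4rd$. Therefore $|v|\le|\alpha|+2r\le 6rd/w$. $\square$

# 3 The Set $\kappa(\gamma)$

Let $\gamma$ be a computable cylinder assignment, let $U$ be a closed unit cube with integer vertices, and put $\delta_g=16^{-g}$. An algorithm may be unable to find any point of $\kappa(\gamma)\cap U$. As in [7], however, it can approximate this set from outside by small cubes.

**Lemma 3.1.** *There is a computable sequence $U\supseteq F_0\supseteq F_1\supseteq\cdots$ of finite unions of boxes with the following properties.*

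1. *If a box $B\subseteq U$ contains a point $x\in\kappa(\gamma)$, then $B\cap F_g$ contains $x$ and is infinite.*
2. *If $X\subseteq F_g$ meets a dyadic cube $Q$, and $\delta_g<\operatorname{diam}X\le\ell(Q)/2\le2n$, then $X$ lies in a cylinder of radius $|\rho(Q)|+2\delta_g$.*

*Proof.* Tile $U$ by closed cubes of side $\delta_g/n$, called *$g$-pixels*. Each has diameter at most $\delta_g$. *Reject* a $g$-pixel if, for some dyadic cube $Q$ with $\delta_g\le\ell(Q)\le4n$, the pixel lies in $(3Q)^o$ and its center is farther than $|\rho(Q)|+\delta_g$ from the axis of $\gamma(Q)$. This test takes finitely many rational comparisons. Starting from $F_{-1}=U$, let $F_g$ be the union of the unrejected $g$-pixels contained in $F_{g-1}$.

A pixel containing a point $x\in\kappa(\gamma)$ is never rejected. By induction, $F_g$ contains every $g$-pixel that contains $x$, and hence a neighborhood of $x$ in $U$. This proves (1).

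In (2), each point of $X$ belongs to an unrejected $g$-pixel. This pixel lies within distance $\operatorname{diam}X+\delta_g<\ell(Q)$ of $Q$, and so inside $(3Q)^o$. Its center is therefore within $|\rho(Q)|+\delta_g$ of the axis of $\gamma(Q)$, and all its points are within $|\rho(Q)|+2\delta_g$. $\square$

# 4 The Computable Analyst's Traveling Salesman Theorem

We start with the "only if" direction of Theorem 1.2. The reduction to Theorem 1.1 is the one indicated in [7], and we supply its details.

*Proof of the "only if" direction.* Let $\Gamma\supseteq K$ be the range of a rectifiable computable curve. The function
$$\eta(\ell)=\frac15\Big(\frac{\ell}{1+\ell}\Big)^n$$
is strictly increasing, and $\eta(\ell)\le\frac15\min(1,\ell,\ell^n)$. Given a dyadic cube $Q$ of side $\ell$, approximate $D=\operatorname{dist}(\Gamma,3Q)$ until one of the inequalities $D>\eta(\ell/2)$ and $D<\eta(\ell)$ is verified. Label $Q$ *far* or *near* accordingly. Every dyadic subcube of a far cube is far.

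If $Q$ is far, let $\gamma(Q)$ be a rational line that misses $3Q$, with $\rho(Q)=0$.

If $Q$ is near, put $\eta=\eta(\ell)$ and $N_Q=\{y\in3Q\mid \operatorname{dist}(y,\Gamma)<\eta\}$. Compute a finite set of rational points within Hausdorff distance $\eta$ of $\Gamma$, and let $X$ be its intersection with $4Q$. Since $2\eta<\ell/2$, every point of the nonempty set $N_Q$ is within $2\eta$ of $X$. Also, every point of $X$ is within $\eta$ of $\Gamma\cap3\hat Q$, where $\hat Q$ is the dyadic parent of $Q$.

Take the axis of $\gamma(Q)$ through the endpoints of a widest chord of $X$, and choose a rational $\rho(Q)\in[h+2\eta,h+3\eta]$. (If $X$ is a single point, use any rational line through it, with $h=0$.) Then $N_Q\subseteq\gamma(Q)$, and Lemma 2.1 gives
$$\rho(Q)=O\big(r_\Gamma(\hat Q)+\eta(\ell)\big).$$

The assignment $\gamma$ is computable. It permits $\Gamma$, because $x\in\Gamma\cap(3Q)^o$ implies that $Q$ is near and $x\in N_Q$. For persistence, suppose that $Q'\subseteq Q$ and that $\gamma(Q')$ meets $(3Q')^o$. Then $Q'$ is near, and so is $Q$. Some point of $(3Q')^o$ is at distance less than $\eta(\ell(Q'))$ from $\Gamma$, and this point belongs to $N_Q\subseteq\gamma(Q)$.

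Finally, $\sum_Q r_\Gamma(\hat Q)^2/\ell(Q)=2^{n+1}\beta^2(\Gamma)$ is finite by Theorem 1.1. For some constant $C_\Gamma$, there are at most $C_\Gamma\max(1,\ell^{-n})$ near cubes of side $\ell$. Their terms $\eta(\ell)^2/\ell$ total at most $C_\Gamma\min(\ell^{-1},\ell^{n-1})$, which is summable over dyadic $\ell$. Thus $\beta^2(\gamma)<\infty$. $\square$

A bounded set is covered by finitely many unit cubes, and finitely many computable curves can be joined by segments. The "if" direction therefore follows from the next theorem, which does not require persistence.

**Theorem 4.1.** *Let $\gamma$ be a computable cylinder assignment with $\beta^2(\gamma)<\infty$, and let $U$ be a closed unit cube with integer vertices. Then $\kappa(\gamma)\cap U$ lies on a computable curve of length $O(1+\beta^2(\gamma))$.*

The complete proof is in the appendix, and its plan is as follows. At each stage, $\kappa(\gamma)\cap U$ is covered by boxes. Each box carries a chord, and the current polygon traverses all these chords. We try to split each chord at a point near its middle, which adds length $O(h^2/d)$.

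There are two situations in which we choose new chords instead, at a cost of $O(d)$. If the middle is empty, then the new chords are much shorter than the old one, up to an error $O(h)$. If the old width is too small, then a change of coordinate increases the width and lengthens the chord by at most $2h$. In both situations the potential $2|u|-w$ falls by a fixed fraction of $d$, up to an error $O(h)$. This bounds the total length by $O(1+\sum h^2/d)$, and a volume count compares that sum with $\beta^2(\gamma)$.

# A Technical Appendix

## A.1 The Pythagorean Estimate

**Lemma A.1.** *Let $(a,b,i)$ be a chord of $X$, and let $c\in X$ satisfy $\frac18\le t(c)\le\frac78$. Then*
$$|c-a|+|b-c|\le|u|+\frac{8h^2}{|u|}.$$

*Proof.* For vectors $p\ne0$ and $v$, the inequality of arithmetic and geometric means gives
$$|p+v|\le\frac{|p|^2+|p+v|^2}{2|p|}=|p|+\frac{p\cdot v}{|p|}+\frac{|v|^2}{2|p|}.$$
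Apply this to $c-a=t(c)u+v(c)$ and to $b-c=(1-t(c))u-v(c)$, and add. The middle terms cancel, and each last term is at most $4h^2/|u|$. $\square$

## A.2 The Construction

Fix $\gamma$ and $U$ as in Theorem 4.1, and take the sets $F_g$ from Lemma 3.1.

A *cell of generation $g$* is a box $B\subseteq U$, together with rational *endpoints* $a,b\in B$ and an index $i$, such that $(a,b,i)$ is a chord of the set
$$X=\{a,b\}\cup(B\cap F_{g+1}).$$
The symbols $d,u,w,h,t$ refer to this set and this chord.

To *open* a cell of generation $g$ in a box $B$, choose a widest chord of $B\cap F_g$ with rational endpoints. If $B\cap F_g$ has fewer than two points, no cell is created. An opened cell has $X\subseteq B\cap F_g$, and hence $w\ge d/n$.

**The tree.** Open a cell of generation $0$ in $U$. (If none is created, then $\kappa(\gamma)\cap U$ is empty and there is nothing to prove.) The children of a cell of generation $g$ have generation $g+1$. They are given by the first of these rules that applies.

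> **Turn.** If $w<d/(2n)$, open a cell in $B$.
>
> **Split.** If some $c\in X$ has $\frac18\le t(c)\le\frac78$, choose a rational such $c$. Cut $B$ along the hyperplane $x_i=c_i$, and give the two resulting boxes the chords $(a,c,i)$ and $(c,b,i)$.
>
> **Gap.** Otherwise, cut $B$ along $x_i=(a_i+b_i)/2$, and open a cell in each of the two resulting boxes.

Every set involved is a finite union of products of closed rational intervals, possibly degenerate. All tests and choices can thus be made in exact rational arithmetic.

A child's set $X$ is contained in its parent's, so diameters never increase. If neither of two cells descends from the other, their boxes have disjoint interiors.

**The polygons.** Each cell of generation $g$ owns an interval $J\subseteq[0,1]$ on which the polygon $f_g$ runs linearly from $a$ to $b$. The root owns $[0,1]$, and this defines $f_0$.

To obtain $f_{g+1}$, treat each cell of generation $g$ as follows. If it has $k$ children, where $0\le k\le2$, divide its interval $J$ into $2k+1$ equal parts. On $J$, let $f_{g+1}$ run from $a$ through the endpoints of each child in order and then to $b$, using one part for each segment. Segments of length zero are allowed. The children own the even-numbered parts. Outside the intervals of generation $g$, let $f_{g+1}=f_g$.

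## A.3 The Proof

Put $\theta=1-1/(32n^2)$.

**Lemma A.2.**

1. *In every cell, the width $w$ and all sides of $B$ are at least $d/(16n)$.*
2. *If a cell has diameter $d$, its descendants $k$ generations later have diameter at most $2n\theta^kd$. In particular, $d\le2n^2\theta^g$ in generation $g$.*

*Proof.* In a split or a gap, the cutting hyperplane passes between $a$ and $b$, at distance at least $w/8\ge d/(16n)$ from both. So the sides shortened by the cut are still at least $d/(16n)$, as are the widths of the children of a split. Opened cells have $w\ge d/n$, and the root's box has sides $1\ge d/n$. Part (1) follows by induction.

For (2), let $\sigma$ be the sum of the diameters of the $n$ coordinate projections of $X$, so that $d\le\sigma\le nd$. A split or a gap lowers $\sigma$ by at least $w/8\ge\sigma/(16n^2)$, and hence multiplies it by at most $\theta^2$. A turn does not increase $\sigma$. The child of a turn has $w\ge d/n$, so it does not turn. Thus $k$ generations multiply $\sigma$ by at most $\theta^{k-1}\le2\theta^k$. $\square$

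**Lemma A.3.** *For every $g$, we have $\operatorname{length}(f_g)=O\big(1+\sum h^2/d\big)$, where the sum is over all cells.*

*Proof.* Give each cell the potential
$$\Phi=2|u|-w.$$
By (2.1), $|u|\le\Phi\le2d$. When a cell is replaced by its children, let $\Delta L$ be the change in the length of the polygon, and let $\Delta\Phi$ be the children's total potential minus the cell's own. We claim that
$$\Delta L+20n\,\Delta\Phi\le1620\,n^2\,\frac{h^2}{d}. \tag{A.1}$$

*Split.* Here $|u|\ge w\ge d/(2n)$, so Lemma A.1 gives $\Delta L\le16nh^2/d$. The children's widths add up to $w$, so $\Delta\Phi=2\Delta L$. This proves (A.1).

*Turn.* The child, if there is one, is an opened cell, so its potential is at most $(2-1/n)d$. By (2.1), the parent's potential is at least $2(d-2h)-d/(2n)$. Hence
$$\Delta\Phi\le4h-\frac d{2n}.$$

*Gap.* Each child's set lies within $h$ of the first or the last eighth of $[a,b]$, so its diameter is at most $|u|/8+2h$. Hence
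$$\Delta\Phi\le4\Big(\frac{|u|}8+2h\Big)-|u|=8h-\frac{|u|}2\le9h-\frac d2.$$

In both of the last two cases, $\Delta\Phi\le9h-d/(2n)$. Also $\Delta L\le5d$, since the new path on $J$ has at most five segments, all with endpoints in $X$. Therefore
$$\Delta L+20n\,\Delta\Phi\le180nh-5d=\frac{1620n^2h^2-5(d-18nh)^2}{d},$$
and (A.1) holds again.

Now add (A.1) over all cells of generation less than $g$. The sum telescopes. The potentials in generation $g$ are positive, while $\operatorname{length}(f_0)$ and the root's potential are $O(1)$. The lemma follows. $\square$

**Lemma A.4.** *The sum of $h^2/d$ over all cells is $O(1+\beta^2(\gamma))$.*

*Proof.* We give each cell an address and a date. Its *address* is the dyadic cube $Q$ with $a\in Q$ and $2d\le\ell(Q)<4d$.

In a split, the first child *inherits* $a$ and the second inherits $b$. All other endpoints of cells are *new*. A new endpoint in generation $j$ belongs to $F_j$. Trace each endpoint of a cell back to the generation in which it was new, and call the earlier of these two generations the *date* of the cell. A cell of date $j$ has $X\subseteq F_j$.

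For a cell with address $Q$ and date $j$, we claim that
$$\frac{h^2}{d}=O\Big(\frac{\rho(Q)^2}{\ell(Q)}+\sqrt{d\,\delta_j}\Big). \tag{A.2}$$
If $d\le\delta_j$, then $h^2/d\le d\le\sqrt{d\delta_j}$. If $d>\delta_j$, then Lemmas 3.1(2), 2.1, and A.2(1) give $h\le96n(|\rho(Q)|+2\delta_j)$. This implies (A.2), because $d>\ell(Q)/4$ and $\delta_j^2/d\le\sqrt{d\delta_j}$. It remains to sum the two terms of (A.2).

*The first term.* It suffices to show that only $O(1)$ cells have a given address $Q$. Call such a cell *topmost* if none of its proper ancestors has address $Q$. The boxes of the topmost cells have disjoint interiors. By Lemma A.2(1), each contains a cube of side $\ell(Q)/(64n)$ that contains its endpoint $a$, and this cube lies in $3Q$. Comparing volumes, there are at most $(192n)^n$ topmost cells.

Every other cell with address $Q$ descends from a topmost cell and has more than half its diameter. By Lemma A.2(2), it lies only $O(1)$ generations below that cell. Since each cell has at most two children, $O(1)$ cells have address $Q$. The first terms therefore total $O(\beta^2(\gamma))$.

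*The second term.* Generation $j$ has at most $2^j$ cells, and each endpoint of a cell is inherited by at most one child. So in any one generation, at most $2^{j+1}$ cells have date $j$. By Lemma A.2(2), the second terms total at most
$$\sum_{j\ge0}\sum_{g\ge0}2^{j+1}\sqrt{2n^2\theta^g\,16^{-j}}
=2\sqrt2\,n\sum_{j\ge0}2^{-j}\sum_{g\ge0}\theta^{g/2}=O(1).\qquad\square$$

*Proof of Theorem 4.1.* On the interval owned by a cell of generation $g$, both $f_g$ and $f_{g+1}$ stay in the convex hull of its set $X$. Elsewhere they agree. Thus $\|f_{g+1}-f_g\|_\infty\le2n^2\theta^g$ by Lemma A.2(2), and $f=\lim f_g$ is a computable curve. By Lemmas A.3 and A.4, its length is $O(1+\beta^2(\gamma))$.

Let $x\in\kappa(\gamma)\cap U$. Each rule passes to boxes that cover $B$, and by Lemma 3.1(1), opening a cell in a box that contains $x$ always succeeds. So every generation $g$ has a cell with $x\in B$, and hence with $x\in X$. The endpoint $a$ of this cell lies on $f_g$, and $|x-a|\le2n^2\theta^g$. Since $f_g\to f$ uniformly and $f([0,1])$ is closed, $x\in f([0,1])$. $\square$

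This completes the proof of Theorem 1.2. Corollary 1.3 is the case in which $K$ is a single point.
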